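\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\prob}{\mathcal{P}(\R^d)}
\newcommand{\pac}{\mathcal{P}_{\mathrm{ac}}(\R^d)}
\newcommand{\ird}{\int_{\R^d}}
\newcommand{\oE}{\overline{E}}

\begin{document}

\title[Ground states for linear diffusion]{A short proof of the sharp condition for
ground states of aggregation-diffusion equations with linear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free energy given by the Boltzmann entropy plus a pairwise interaction.
Carrillo, Delgadino and Patacchini found the sharp growth condition on the interaction
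potential that separates existence of ground states from unboundedness of the energy.
We give an elementary proof of their theorem which needs no inequality of
Hardy--Littlewood--Sobolev type. The energy is written as an average of relative
entropies with respect to the translates of one finite measure. This identity gives the
lower bound, compactness up to translations, and lower semicontinuity.
\end{abstract}

\maketitle

\section{Introduction}

For an \emph{interaction potential} $W\colon\R^d\to[0,\infty]$ and a \emph{temperature}
$\eps>0$, the aggregation-diffusion equation with linear diffusion reads
\begin{equation*}
  \partial_t\rho=\nabla\cdot\big((\nabla W*\rho)\rho\big)+\eps\Delta\rho,\qquad t>0.
\end{equation*}
When $W$ is even, it is formally the $2$-Wasserstein gradient flow of the
\emph{free energy}
\begin{equation}\label{eq:energy}
  E_\eps(\rho)=\frac12\ird\ird W(x-y)\rho(x)\rho(y)\,dx\,dy
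  +\eps\ird\rho(x)\log\rho(x)\,dx;
\end{equation}
see \cite{AGS}. Its \emph{ground states} are the global minimizers of $E_\eps$ among
probability measures. Whether they exist depends on whether the attraction at long range
is strong enough to stop the mass from spreading.

The first main result of Carrillo, Delgadino and Patacchini \cite[Theorem 6.1]{CDP}
locates the threshold. The energy is unbounded below if the upper limit of
$\nabla W(x)\cdot x$ at infinity is less than $2d\eps$, and it has a ground state if the
lower limit is greater than $2d\eps$. Their existence proof has three ingredients. The
logarithmic Hardy--Littlewood--Sobolev (HLS) inequality \cite{CL,Beckner} bounds the
interaction energy along minimizing sequences. A separate lemma
\cite[Lemma 2.9]{CDP}, going back to \cite{SST}, turns this bound into tightness up to
translations. Lower semicontinuity is then available because the energy is defined by
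relaxation. The extensions to Cartan--Hadamard manifolds by Fetecau and Park
\cite{FP1,FP2} also rest on the logarithmic HLS inequality.

The purpose of this note is a simpler proof of this theorem in its full generality
(Theorem~\ref{thm:main}). The hypothesis for existence makes $g=e^{-W/(2\eps)}$
integrable, and since $\rho$ has unit mass we can rewrite \eqref{eq:energy} as
\begin{equation}\label{eq:idea}
  \frac{E_\eps(\rho)}{\eps}
  =\ird\left(\ird\rho(x)\log\frac{\rho(x)}{g(x-y)}\,dx\right)\rho(y)\,dy.
\end{equation}
The inner integral is an entropy relative to a finite measure, so it is bounded below
simply because $s\log s\ge-1$. This replaces the logarithmic HLS inequality. Next, at
some point $y$ the inner integral does not exceed its average. Moving that point to the
origin gives an entropy bound relative to the fixed measure $g\,dx$, hence weak
compactness in $L^1$. This replaces the tightness lemma and completes the existence
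proof for the relaxed energy of \cite{CDP}. A few more lines show that the integral
\eqref{eq:energy} itself attains its infimum. We use neither symmetry nor lower
semicontinuity of $W$.

The ingredients are classical. Bounding the entropy from below by a potential energy with
a fixed center is the Gibbs, or Carleman, inequality. In \cite[Corollary 2.11]{CDP} it is
combined with a comparison of moments to treat power-law potentials. Averaging over the
center is dual to the use of Jensen's inequality by Brezis and Merle
\cite[Theorem 1]{BM}. Compactness of the sublevel sets of a relative entropy is standard
in large deviations \cite[Lemma 1.4.3]{DE}, and our semicontinuity argument includes the
usual proof of Fatou's lemma for varying measures \cite[Chapter 11]{Royden}. For the
unboundedness we test on dilations, as in \cite[Theorem 4.1]{CDP}. Our contribution is
the observation that \eqref{eq:idea} already reaches the sharp constant $2d\eps$ and also
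selects the translations. We are not aware of an earlier proof along these lines.

Section~\ref{sec:prelim} fixes the definitions and states the two textbook facts that we
use. Section~\ref{sec:non} treats the unboundedness, and Section~\ref{sec:sharp} states
and proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and weak convergence}
Let $\prob$ be the set of Borel probability measures on $\R^d$. We identify the
absolutely continuous ones with their densities, which form a closed convex subset $\pac$
of $L^1(\R^d)$, and we set $\D=\pac\cap C_{\mathrm c}^\infty(\R^d)$. Weak-$^*$ convergence
of measures is tested against $C_{\mathrm c}(\R^d)$. It is implied by weak convergence in
$L^1(\R^d)$, which is tested against all bounded Borel functions. The open ball of radius
$r$ about the origin is denoted by $B_r$.

For the next two results see \cite[Theorem 1.38]{AFP} and \cite[Corollary 3.9]{Brezis},
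respectively.

\begin{theorem}[Dunford--Pettis]\label{thm:DP}
Let $\mu$ be a finite Borel measure on $\R^d$ and let $f_n\in L^1(\mu)$ be nonnegative.
If $\sup_n\int_{\{f_n>M\}}f_n\,d\mu\to0$ as $M\to\infty$, then a subsequence of $(f_n)$
converges weakly in $L^1(\mu)$.
\end{theorem}

\begin{theorem}[Mazur]\label{thm:mazur}
Let $K$ be a closed convex subset of a Banach space. A convex function $K\to[0,\infty]$
which is lower semicontinuous for the norm is weakly lower semicontinuous.
\end{theorem}

\subsection{The energy and its relaxation}
Our standing hypothesis is the following.
\begin{itemize}
\item[\textbf{(H)}] $W\colon\R^d\to[0,\infty]$ is Borel and locally integrable, and
outside some ball it is finite and differentiable.
\end{itemize}
Differentiability is there to give a meaning to the conditions on $\nabla W$, and is
implicit in \cite[Theorem 6.1]{CDP}. For $\rho\in\pac$ we write
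\begin{equation*}
  \cW(\rho)=\frac12\ird\ird W(x-y)\rho(x)\rho(y)\,dx\,dy
  \qquad\text{and}\qquad
  \E(\rho)=\ird\rho\log\rho\,dx.
\end{equation*}
We set $E_\eps(\rho)=\cW(\rho)+\eps\E(\rho)$ whenever $\rho\in\pac$ and no expression
$\infty-\infty$ occurs, and $E_\eps(\rho)=+\infty$ for every other $\rho\in\prob$. The
energy is invariant under translations, and it is finite on $\D$ because $W$ is locally
integrable.

In \cite[Section 2.2]{CDP} the energy is extended from $\D$ to $\prob$ by relaxation:
\begin{equation}\label{eq:relaxed}
  \oE_\eps(\rho)=\inf\Big\{\liminf_{n\to\infty}E_\eps(\rho_n)\;:\;
  \rho_n\in\D,\ \rho_n\rightharpoonup\rho\text{ weakly-}^*\Big\}.
\end{equation}
We prove the theorem for both $E_\eps$ and $\oE_\eps$. By definition
$\oE_\eps\ge\inf_\D E_\eps$, and constant sequences give $\oE_\eps\le E_\eps$ on $\D$.
Therefore
\begin{equation}\label{eq:infima}
  \inf_{\prob}\oE_\eps=\inf_\D E_\eps.
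\end{equation}
Neither functional changes if we redefine $W$ to be $0$ on the bounded null set
$\{W=\infty\}$, so from now on $W$ is finite everywhere.

\section{Unboundedness of the energy}\label{sec:non}

\begin{theorem}[spreading under weak attraction]\label{thm:non}
If $W$ satisfies {\bf (H)} and $\limsup_{|x|\to\infty}\nabla W(x)\cdot x<2d\eps$, then
$\inf_\D E_\eps=-\infty$.
\end{theorem}

\begin{proof}
Choose $a\in(0,2d\eps)$ and $R\ge1$ such that $\nabla W(x)$ exists and
$\nabla W(x)\cdot x\le a$ for $|x|\ge R$. For each unit vector $\omega$, the function
$t\mapsto W(t\omega)-a\log t$ is nonincreasing on $[R,\infty)$. Hence, with
$A=\max_{|x|=R}W(x)$,
\begin{equation*}
  W(x)\le a\log|x|+A\qquad\text{for }|x|\ge R.
\end{equation*}
Fix $\varphi\in\D$ supported in $B_{1/2}$, and let $\rho_r(x)=r^{-d}\varphi(x/r)$ for
$r\ge R$. Any two points of the support of $\rho_r$ are at distance at most $r$. Treating
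the regions $|x-y|\ge R$ and $|x-y|<R$ separately, we get
\begin{equation*}
  2\cW(\rho_r)\le a\log r+A+r^{-d}\|\varphi\|_{L^\infty}\|W\|_{L^1(B_R)}.
\end{equation*}
Since $\E(\rho_r)=\E(\varphi)-d\log r$, it follows that
$E_\eps(\rho_r)\le(a/2-d\eps)\log r+O(1)$, which tends to $-\infty$ as $r\to\infty$.
\end{proof}

\section{Sharp condition for ground states}\label{sec:sharp}

\begin{theorem}[sharp condition for linear diffusion {\cite[Theorem 6.1]{CDP}}]
\label{thm:main}
Let $\eps>0$ and let $W$ satisfy {\bf (H)}. If
\begin{equation}\label{eq:weak}
  \limsup_{|x|\to\infty}\nabla W(x)\cdot x<2d\eps,
\end{equation}
then $E_\eps$ and $\oE_\eps$ are unbounded below. If instead
\begin{equation}\label{eq:strong}
  \liminf_{|x|\to\infty}\nabla W(x)\cdot x>2d\eps,
\end{equation}
then each of $E_\eps$ and $\oE_\eps$ has a finite infimum over $\prob$ and attains it at
an absolutely continuous measure.
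\end{theorem}

\begin{proof}
Under \eqref{eq:weak} the claim follows from Theorem~\ref{thm:non} and
\eqref{eq:infima}.

Assume \eqref{eq:strong}, and choose $a>2d\eps$ and $R>0$ such that
$\nabla W(x)\cdot x\ge a$ for $|x|\ge R$. Now $t\mapsto W(t\omega)-a\log t$ is
nondecreasing on $[R,\infty)$ for each unit vector $\omega$. As $W\ge0$, this gives
$W(x)\ge a\log(|x|/R)$ for $|x|\ge R$. Put $V=W/(2\eps)$ and fix
$\theta\in(2d\eps/a,1)$. Then
\begin{equation*}
  0<e^{-V(x)}\le e^{-\theta V(x)}\le\min\big\{1,(R/|x|)^{\theta a/(2\eps)}\big\}.
\end{equation*}
Since $\theta a/(2\eps)>d$, both $g=e^{-V}$ and $e^{-\theta V}$ are integrable. We write
$Z=\ird g\,dx$.

\medskip

\textit{Step 1.} We express the energy as an average and bound it from below.

The function $\Phi(s)=s\log s+1$ is continuous, convex and positive on $[0,\infty)$. In
particular,
\begin{equation}\label{eq:scalar}
  s\log s+sv+e^{-v}=\Phi(se^{v})\,e^{-v}\ge0\qquad\text{for all }s\ge0,\ v\in\R.
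\end{equation}
For $\rho\in\pac$ and $y\in\R^d$ we may thus define $H(\rho,y)\in[0,\infty]$ by
\begin{equation}\label{eq:H}
\begin{split}
  H(\rho,y)&=\ird\Phi\Big(\frac{\rho(x)}{g(x-y)}\Big)\,g(x-y)\,dx\\
  &=\ird\Big(\rho(x)\log\rho(x)+\rho(x)V(x-y)+g(x-y)\Big)\,dx.
\end{split}
\end{equation}
We claim that
\begin{equation}\label{eq:average}
  \frac{E_\eps(\rho)}{\eps}+Z=\ird H(\rho,y)\rho(y)\,dy
  \qquad\text{for all }\rho\in\pac.
\end{equation}
If $\cW(\rho)<\infty$, the last two terms in \eqref{eq:H} are integrable against
$\rho(y)\,dx\,dy$, with integrals $\cW(\rho)/\eps$ and $Z$. The sum of the three terms is
nonnegative, so $\rho\log\rho$ has integrable negative part, and \eqref{eq:average}
follows by integrating term by term. If $\cW(\rho)=\infty$, both sides of
\eqref{eq:average} are $+\infty$. Indeed, by \eqref{eq:scalar} with $v=\theta V(x-y)$,
the integrand in \eqref{eq:H} is at least $(1-\theta)\rho(x)V(x-y)-e^{-\theta V(x-y)}$.

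Since $H\ge0$, we conclude that $E_\eps\ge-\eps Z$ on $\prob$.

\medskip

\textit{Step 2.} We show that any sequence $(\rho_n)$ with $\sup_nE_\eps(\rho_n)<\infty$
has, after translations, a subsequence converging weakly in $L^1(\R^d)$ to some
$\rho_\infty\in\pac$.

Fix $C>Z+\sup_nE_\eps(\rho_n)/\eps$. Each $\rho_n$ is a probability density, so by
\eqref{eq:average} there is a point $y_n$ with $H(\rho_n,y_n)\le C$. Replacing $\rho_n$
by $\rho_n(\cdot+y_n)$, we may assume that $y_n=0$. In terms of $f_n=\rho_n/g$ and the
finite measure $d\mu=g\,dx$, this says that $\int\Phi(f_n)\,d\mu\le C$. Hence
\begin{equation*}
  \int_{\{f_n>M\}}f_n\,d\mu\le\frac{C}{\log M}\qquad\text{for all }M>1.
\end{equation*}
By Theorem~\ref{thm:DP}, a subsequence of $(f_n)$ converges weakly in $L^1(\mu)$ to some
$f$. Equivalently, $\rho_n\rightharpoonup\rho_\infty:=fg$ weakly in $L^1(\R^d)$ along this
subsequence. Testing against characteristic functions, including that of $\R^d$, shows
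that $\rho_\infty\in\pac$.

This already proves the theorem for $\oE_\eps$. Indeed, $\inf_\D E_\eps$ is finite by
Step~1. Apply the above to a sequence in $\D$ whose energies tend to this infimum. Its
translates remain in $\D$, so \eqref{eq:relaxed} and \eqref{eq:infima} give
$\oE_\eps(\rho_\infty)\le\inf_\D E_\eps=\inf_{\prob}\oE_\eps$.

\medskip

\textit{Step 3.} We show that $E_\eps$ also attains its infimum.

This infimum is finite by Step~1, and Step~2 provides a minimizing sequence $(\rho_n)$
converging weakly in $L^1(\R^d)$ to some $\rho_\infty\in\pac$. For fixed $y$, the
functional $H(\cdot,y)$ is convex on $\pac$. It is lower semicontinuous for the $L^1$
norm, by Fatou's lemma along almost everywhere convergent subsequences. By
Theorem~\ref{thm:mazur}, the bounded nonnegative Borel functions
\begin{equation*}
  h_k(y)=\min\Big\{k,\ \inf_{n\ge k}H(\rho_n,y)\Big\},\qquad k\ge1,
\end{equation*}
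therefore increase to $\liminf_nH(\rho_n,y)\ge H(\rho_\infty,y)$. For each $k$,
\begin{equation*}
  \liminf_{n\to\infty}\ird H(\rho_n,y)\rho_n(y)\,dy
  \ge\lim_{n\to\infty}\ird h_k\,\rho_n\,dy=\ird h_k\,\rho_\infty\,dy.
\end{equation*}
We let $k\to\infty$ by monotone convergence and use \eqref{eq:average} on both sides.
This gives
$E_\eps(\rho_\infty)\le\liminf_nE_\eps(\rho_n)=\inf_{\prob}E_\eps$.
\end{proof}

\begin{remark}
The exponent $\theta<1$ and the sign of $W$ are not used in Steps~2 and~3. Suppose that we
take \eqref{eq:average} as the definition of the energy on $\pac$, which agrees with
\eqref{eq:energy} whenever both integrals there converge absolutely. The same two steps
then give a minimizer for every locally integrable Borel function $W\colon\R^d\to\R$ with
\begin{equation}\label{eq:Z}
  \ird e^{-W(x)/(2\eps)}\,dx<\infty.
\end{equation}
This allows a singularity $b\log|x|$ at the origin with $b<2d\eps$; compare
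\cite[Remark 6.2]{CDP} and \cite{FP1}. It also allows some potentials on the threshold,
such as $W(x)=2d\eps\log(e+|x|)+4\eps\log\log(e+|x|)$.
\end{remark}

\begin{remark}
Condition \eqref{eq:Z} fails for the scale-invariant case $W(x)=2d\eps\log|x|$, where
boundedness from below of the energy is exactly the logarithmic HLS inequality. We have
therefore not reproved that inequality. The strict inequality in \eqref{eq:strong} and the
lower bound on $W$ are what make it unnecessary for Theorem~\ref{thm:main}.
\end{remark}

\end{document}
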